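\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\restrict}{\mathord{\upharpoonright}}

\begin{document}

\title{Computable analogs of cardinal characteristics: Superlow Prediction, Evasion and Rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ongay-Valverde and Tveite showed that an oracle can predict all computable functions, in the sense of Blass, without being high. We show that it can be superlow and compute no computably bounded DNC function, and hence no Schnorr random. We also build an evasion degree which is low for weak 1-genericity, and we determine all the ways in which prediction and evasion combine with the properties in the effective Cicho\'n diagram. For rearrangement, we show that imperturbable is equivalent to weakly meager engulfing, that a weakly imperturbable set can be computably traceable, and that a noncomputable set need not be weakly imperturbable. These results answer six of their seven questions.
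\end{abstract}

\section{Introduction}

Rupprecht \cite{rup} and Brendle, Brooke-Taylor, Ng and Nies \cite{bbnn} associated a highness property of oracles with each cardinal in Cicho\'n's diagram. Seven distinct properties result: being high, computing a Schnorr random, having hyperimmune degree, being weakly meager engulfing, being weakly Schnorr engulfing, not being low for weak 1-genericity, and not being low for Schnorr tests. We call these the \emph{Cicho\'n properties}. Ongay-Valverde and Tveite \cite{ovt} added analogs of the evasion number $\mathfrak e$, of its dual $\mathfrak v$, and of two rearrangement numbers. Their central construction \cite[Theorem 2.10]{ovt} gives a prediction degree which is not high. They ended with seven questions, the first being whether a prediction degree can fail to compute a Schnorr random.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.6cm,y=1.9cm,
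 every node/.style={text width=2cm,align=center,font=\footnotesize,inner sep=2pt}]
\node (H) at (0,0) {High};
\node (P) at (1,0) {Prediction degree};
\node (I) at (2,0) {Hyperimmune degree};
\node (S) at (4,0) {Weakly Schnorr engulfing};
\node (R) at (0,1) {Computes a Schnorr random};
\node (M) at (1,1) {Weakly meager engulfing $=$ imperturbable};
\node (G) at (2,1) {Not low for weak 1-gen};
\node (E) at (3,1) {Evasion degree};
\node (T) at (4,1) {Not low for Schnorr tests};
\node (W) at (2,2) {Weakly imperturbable};
\foreach \a/\b in {H/P,P/I,I/S,H/R,P/M,I/G,S/T,R/M,M/G,G/E,E/T,G/W}
 \draw[->] (\a)--(\b);
\end{tikzpicture}
\caption{The effective Cicho\'n diagram with the four notions of \cite{ovt}.}\label{diagram}
\end{figure}

Our main result, Theorem \ref{main}, is that there is a \emph{superlow} prediction degree which computes no computably bounded DNC function, and so no Schnorr random. This is sharp in two respects. A prediction degree which is not high must compute some DNC function, and no $K$-trivial set is of prediction degree.

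We go on to show that the implications found in \cite{ovt} are the only constraints linking prediction and evasion to the Cicho\'n properties, even for Boolean combinations (Theorem \ref{complete}). Section 3 deals with rearrangement. Altogether we answer Questions 4.1--4.5 and 4.7 of \cite{ovt}, where we read ``known highness notion'' in Question 4.5 as a notion in the diagram. We do not settle their Question 4.6. Figure \ref{diagram} shows the resulting implications.

There are several earlier results close to ours. Ambos-Spies, Kjos-Hanssen, Lempp and Slaman \cite{akls} built a DNC function computing no computably bounded DNC function. Liu \cite{liu} built a weakly meager engulfing set of hyperimmune degree computing no Schnorr random. Both statements follow from Theorem \ref{main}. Kjos-Hanssen, Stephan and Terwijn \cite{kst} built a set which is low for weak 1-genericity but neither computably traceable nor weakly Schnorr engulfing. We show that such a set may or may not be of evasion degree. Finally, Rodrigues \cite{rod} recently proved $\mathfrak{rr}=\mathrm{non}(\mathcal M)$, and Theorem \ref{imp} is an effective version of his argument.

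Our notation follows \cite{nies}. A function $g$ is \emph{DNC} if $g(x)\ne\varphi_x(x)$ whenever the latter converges, and a set is DNC if it computes such a function. A set $A$ is \emph{superlow} if $A'\le_{tt}\emptyset'$. We use the following facts freely; see \cite{bbnn} for the first and \cite{nies} for the others.
\begin{itemize}
\item Weakly meager engulfing is equivalent to high or DNC. Low for weak 1-genericity is equivalent to hyperimmune-free and not DNC. Low for Schnorr tests is equivalent to computably traceable, and the choice of computable order bounding the traces is immaterial.
\item A Schnorr random which is not high is ML-random, and every ML-random computes a computably bounded DNC function.
\item There are superlow sets, and also hyperimmune-free sets, of PA degree. A set of PA degree uniformly computes members of nonempty $\Pi^0_1$ classes in Cantor space.
\end{itemize}

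\section{Prediction and Evasion}

\subsection{Definitions}

\begin{definition}[Blass \cite{blass}; Ongay-Valverde and Tveite \cite{ovt}]
A \emph{predictor} consists of an infinite $D\subseteq\omega$ and a map $\pi:\bigcup_{n\in D}\omega^n\to\omega$. It \emph{predicts} $x\in\omega^\omega$ if $\pi(x\restrict n)=x(n)$ for almost all $n\in D$. A set is of \emph{prediction degree} if it computes a predictor predicting every computable function. It is of \emph{evasion degree} if it computes a function that no computable predictor predicts.
\end{definition}

We identify $(D,\pi)$ with the function $G:\omega^{<\omega}\to\omega\cup\{*\}$ which extends $\pi$ and has value $*$ on the levels outside $D$.

The following implications are proved in \cite[Section 2]{ovt}:
\begin{gather}
\text{high}\Rightarrow\text{prediction}\Rightarrow\text{hyperimmune and weakly meager engulfing},\label{i1}\\
\text{hyperimmune or DNC}\Rightarrow\text{evasion}\Rightarrow\text{not computably traceable}.\label{i2}
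\end{gather}

\begin{theorem}\label{complete}
Suppose that an assignment of truth values to the Cicho\'n properties is realized by some set. Then so is every extension of it to prediction and evasion which respects \eqref{i1} and \eqref{i2}.
\end{theorem}

The proof is at the end of this section. The table lists the principal cases beside their set-theoretic counterparts, for which see \cite{bs,ovt}. The last two rows are the entries left open in \cite[Theorem 2.4]{ovt}.

\begin{center}\small
\begin{tabular}{|l|l|c|}
\hline Cardinal Char.&Highness Properties&Theorem\\
\hline CON($\mathfrak b<\mathfrak e$)&a prediction degree can be superlow&\ref{main}\\
\hline CON($\mathrm{cov}(\mathcal N)<\mathfrak e$)&prediction $\not\Rightarrow$ computes a Schnorr random&\ref{main}\\
\hline CON($\mathrm{cof}(\mathcal M)<\mathfrak v$)&evasion $\not\Rightarrow$ not low for weak 1-genericity&\ref{four}\\
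\hline
\end{tabular}
\end{center}

\subsection{Prediction Degrees}

\begin{theorem}\label{main}
There is a superlow predictor $G$ which predicts every computable function and computes no computably bounded DNC function. In particular, $G$ computes no Schnorr random. Moreover, $G\oplus Z$ is superlow for some $Z$ of PA degree.
\end{theorem}

As in the forcing of Brendle and Shelah \cite{bs} and its effective version in \cite{ovt}, a condition will consist of part of a predictor and a promise to predict finitely many sequences. We allow these sequences to be finite, and we also promise to keep a sparse set of levels out of $D$. The promises of a given size then form a compact space. Quantifying over all of them, as in Kumabe--Slaman forcing (see \cite{ss}), gives a $\Sigma^0_1$ question with no oracle.

\begin{definition}
A \emph{chain} is an element of $\omega^{\le\omega}$, coded by its set of finite initial segments. The \emph{weight} of $E\subseteq\omega$ is $\sum_{n\in E}1/(n+1)$. A \emph{promise of size $m$} is a pair $(F,E)$, where $F$ is a list of at most $m$ chains and $E$ has weight at most $m$. We write $\mathcal P_m$ for the space of these promises.

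A number $n$ is \emph{critical} for $F$ if it is the length of the longest common initial segment of some $f,g\in F$. We allow $f=g$.
\end{definition}

Uniformly in $m$, the space $\mathcal P_m$ is the set of paths through a computable binary tree without dead ends. The coordinatewise union of promises of sizes $m$ and $m'$ has size $m+m'$. At most $|F|^2$ numbers are critical for $F$. If $n$ is not critical and $|\sigma|=n$, then all members of $F$ extending $\sigma$ are defined at $n$ and agree there.

\begin{definition}
A \emph{fragment} is a partial function from $\omega^{<\omega}$ to $\omega\cup\{*\}$ which does not take both a numerical value and the value $*$ on the same level. A \emph{stem of height $N$} is a fragment with domain $\omega^{<N}$ which has a value outside $\{0,*\}$ at only finitely many strings.

A fragment $\tau$ \emph{obeys $(F,E)$ from $N$} if, whenever $|\sigma|\ge N$ and $\tau(\sigma)=v\in\omega$, we have $|\sigma|\notin E$ and every $f\in F$ extending $\sigma$ also extends $\sigma v$.
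\end{definition}

For finite $\tau$, the set of promises that it obeys from $N$ is clopen, uniformly in $\tau$ and $N$. We will obtain superlowness from the following standard observation.

\begin{lemma}\label{queries}
Suppose that an algorithm with oracle $Z$ computes $C(t)$ after at most $b(t)$ questions to $Z'$, where $b$ is computable. Then $C\le_{tt}Z'$.
\end{lemma}

\begin{proof}
For each binary string $\rho$ of length at most $b(t)$, run the algorithm with $\rho$ as its list of answers. The statements ``it exhausts $\rho$ and asks a further question whose correct answer is yes'' and ``it halts with output 1'' are uniformly $\Sigma^0_1(Z)$. Their truth values determine the correct answers one by one, and then $C(t)$.
\end{proof}

The next lemma supplies all the promises we will need, together with a sparse set covering their critical numbers.

\begin{lemma}\label{supply}
There are a superlow $Z$ of PA degree, a set $X\le_TZ$ of finite weight, and uniformly $Z$-computable promises $q_i\in\mathcal P_i$ such that:
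\begin{enumerate}[(a)]
\item from $m$ and an index for a nonempty $\Pi^0_1$ class $\mathcal Q\subseteq\mathcal P_m$ we can compute an $i$ with $q_i\in\mathcal Q$;
\item if $n\ge4^k$ is critical for the list of all chains in $q_0,\dots,q_{k-1}$, then $n\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be superlow and of PA degree. Uniformly in $P$, choose $q_{\langle m,j\rangle}\in\mathcal P_m$ so that it lies in the $j$th $\Pi^0_1$ subclass of $\mathcal P_m$ if that class is nonempty. This gives (a), and $q_i\in\mathcal P_i$ since $m\le\langle m,j\rangle$.

Put $I_k=[4^k,4^{k+1})$. Let $B$ consist, for each $k$, of those $n\in I_k$ which are critical for the chains in $q_0,\dots,q_{k-1}$. Then $|B\cap I_k|\le k^4$, and every superset of $B$ satisfies (b). The statement that two of our chains have a common initial segment of length $n$ is $\Sigma^0_1(P)$, so $B\le_{tt}P'$.

Call $Y\subseteq[1,\infty)$ \emph{$e$-thin} if
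\[Y\cap I_k=B\cap I_k\ \text{ for }k<e,\qquad |Y\cap I_k|\le2^{k-e}k^4\ \text{ for }k\ge e.\]
The set $B$ is $e$-thin for every $e$, and the union of two $(e+1)$-thin sets is $e$-thin. Call a class \emph{$e$-large} if every $e$-thin set is a subset of one of its members. We define a decreasing sequence of $\Pi^0_1(P)$ classes $\mathcal C_e$, with $\mathcal C_e$ being $e$-large. Let $\mathcal C_0$ be the class of $0$-thin sets. Given $\mathcal C_e$, put
\[\mathcal D=\{X\in\mathcal C_e:\Phi_e^{P\oplus X}(e)\uparrow\},\]
and ask whether some finite $(e+1)$-thin set $Y$ is contained in no member of $\mathcal D$. Given $B\restrict4^{e+1}$, this question is $\Sigma^0_1(P)$.

If the answer is no, then $\mathcal D$ is $(e+1)$-large by compactness, and we let $\mathcal C_{e+1}=\mathcal D$. If it is yes, find such a $Y$ and let $\mathcal C_{e+1}=\{X\in\mathcal C_e:Y\subseteq X\}$. This class is disjoint from $\mathcal D$. It is $(e+1)$-large because $Y\cup Y'$ is $e$-thin for every $(e+1)$-thin $Y'$.

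By compactness there is an $X\supseteq B$ in $\bigcap_e\mathcal C_e$. Its weight is at most $\sum_kk^42^{-k}$. Let $Z=P\oplus X$. The $e$th answer above is $Z'(e)$, and we reach it after a computably bounded number of questions to $P'$. By Lemma \ref{queries}, $Z'\le_{tt}P'\le_{tt}\emptyset'$.
\end{proof}

Fix these objects. A \emph{condition} is a pair $(s,J)$, where $s$ is a stem, of height $N$ say, and $J$ is a finite set with $4^{i+1}\le N$ for all $i\in J$. Its promise $(F,E)$ is the union of $(\emptyset,X)$ and the $q_i$ for $i\in J$. A size for this promise can be computed from $J$. By Lemma \ref{supply}(b), no $n\ge N$ outside $E$ is critical for $F$.

A fragment is \emph{admissible} for $(s,J)$ if it is compatible with $s$ and obeys $(F,E)$ from $N$. A condition $(s',J')$ \emph{extends} $(s,J)$ if $s'\supseteq s$ is admissible for $(s,J)$ and $J'\supseteq J$. The union of the stems in a descending sequence is admissible for every condition in the sequence.

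We present a condition by $J$, $N$, and an index for $s$ as a $Z$-computable function. A stem also has a canonical finite code, but $Z$ may be unable to find this code from the index.

\begin{lemma}\label{extend}
Given a condition $(s,J)$ and a finite admissible $\tau$, we can find, computably in $Z$, an extension $(s',J)$ such that $s'\supseteq\tau$ and $s'$ has a new numerical level.
\end{lemma}

\begin{proof}
Since $E$ has finite weight, there is an $n^*\notin E$ above $N$ and above all levels used by $\tau$. The stem $s'$ will have height $n^*+1$. Its new numerical levels are $n^*$ and the levels $n\ge N$ on which $\tau$ takes a numerical value. None of them is in $E$, so none is critical for $F$.

For $\sigma$ on one of these levels, let $s'(\sigma)=\tau(\sigma)$ if this is defined. Otherwise, if some members of $F$ extend $\sigma$, let $s'(\sigma)$ be their common next value, which $Z$ finds by search. In the remaining case let $s'(\sigma)=0$. Put $*$ on all other new levels.
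\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start with the empty condition and a counter $r=0$. We write $s,N,F,E$ for the data of the current condition and $m$ for the size of its promise. Round $t$ has up to three steps.

\emph{Step 1: deciding the jump.} Ask whether there is a finite admissible $\tau$ with $\Phi_t^{\tau\oplus Z}(t)\downarrow$. If so, find one, and otherwise let $\tau$ be empty. Apply Lemma \ref{extend} to $\tau$.

\emph{Step 2: trying to identify the stem.} If $|F|>t$, end the round. Otherwise ask, for each $f\in F$ and $n\le t$, whether $|f|\ge n$. Then ask whether all the chains found to have length at least $t$ have length at least $N$. These are $\Sigma^0_1(Z)$ questions. If the last answer is no, end the round.

If it is yes, then $Z$ can list all initial segments of length less than $N$ of members of $F$. Every value of $s$ outside $\{0,*\}$ occurs at one of these strings or in the domain of a fragment to which we have applied Lemma \ref{extend}. We therefore obtain the canonical code of $s$, and go on.

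\emph{Step 3: meeting requirement $r=\langle e,i\rangle$.} For $x,v\in\omega$, let $\mathcal Q_{x,v}$ be the class of $q\in\mathcal P_m$ such that no finite fragment $\tau$ which is compatible with $s$ and obeys $q$ from $N$ has $\Phi_e^\tau(x)\downarrow=v$. As we have the code of $s$, these are uniformly $\Pi^0_1$ classes with no oracle. By the recursion theorem we can find an $x$ such that $\varphi_x(x)$ searches for a $v$ with $\mathcal Q_{x,v}=\emptyset$ and outputs the first one found. Ask whether $\varphi_x(x)$ and $\varphi_i(x)$ converge.
\begin{enumerate}[(i)]
\item If $\varphi_x(x)\downarrow=v$, then the current promise is not in $\mathcal Q_{x,v}$. Find a finite admissible $\tau$ with $\Phi_e^\tau(x)=v$ and apply Lemma \ref{extend}.
\item If $\varphi_x(x)\uparrow$ and $\varphi_i(x)\downarrow$, then every $\mathcal Q_{x,v}$ is nonempty. For each $v<\varphi_i(x)$, use Lemma \ref{supply}(a) to add to $J$ the index of a promise in $\mathcal Q_{x,v}$.
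\item If both diverge, do nothing.
\end{enumerate}
Next, the promises of size 1 containing a chain which extends $\varphi_r\restrict n$ whenever that string is defined form a nonempty $\Pi^0_1$ class. Add to $J$ the index of a member. Finally, add levels with value $*$ to the stem until we again have a condition, and increase $r$ by one.

\emph{Verification.} Let $G$ be the union of the stems. By Step 1 it has infinitely many numerical levels, so it is a predictor. Step 3 is reached infinitely often. Otherwise $F$ would eventually be constant, and Step 2 would succeed once $t$ exceeded $|F|$ and the lengths of the finite members of $F$. Thus every total $\varphi_r$ is eventually in $F$, and $G$ predicts it.

Suppose that $\varphi_i$ is total, and consider Step 3 for $\langle e,i\rangle$. In case (i), $\Phi_e^G(x)=\varphi_x(x)$. In case (ii), $G$ extends $s$ and obeys from $N$ a promise in each $\mathcal Q_{x,v}$ with $v<\varphi_i(x)$. Hence $\Phi_e^G(x)$ does not converge to a value below $\varphi_i(x)$. So $G$ computes no computably bounded DNC function.

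Since $G$ is admissible for every condition used, $(G\oplus Z)'(t)$ is the answer in Step 1 of round $t$. That round asks at most $t(t+1)+4$ questions to $Z'$, and everything else is computable in $Z$. By Lemma \ref{queries}, $(G\oplus Z)'\le_{tt}Z'\le_{tt}\emptyset'$. In particular $G$ is not high. A Schnorr random computable from $G$ would therefore be ML-random and would compute a computably bounded DNC function.
\end{proof}

By \eqref{i1}, a prediction degree which is not high is DNC, so the words ``computably bounded'' cannot be removed. It also follows, by Arslanov's criterion, that no low c.e.\ set is of prediction degree. The same then holds for $K$-trivial sets, since each is computable from a low c.e.\ set (see \cite{nies}).

We next show that the second implication in \eqref{i1} does not reverse, even for PA degrees. The evading function is defined as in Blass's proof of $\mathfrak e\le\mathfrak d$ \cite{blass}.

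\begin{theorem}\label{cohen}
Let $P$ be hyperimmune-free and let $C$ be sufficiently Cohen generic relative to $P$. Then $P\oplus C$ has hyperimmune degree but is not of prediction degree. If $P$ computes no Schnorr random, then neither does $P\oplus C$.
\end{theorem}

\begin{proof}
The generic $C$ has hyperimmune degree. If $C$ lies in a $\Pi^0_2(P)$ class, then the open sets defining this class are all dense above some $\rho\prec C$. By finite extensions, $P$ uniformly computes a member of the class above each extension of $\rho$.

Suppose that $\Phi^{P\oplus C}$ is a predictor. This is a $\Pi^0_2(P)$ property of $C$. Take $\rho$ as above, list its extensions as $\rho_j$, and compute from $P$ sets $C_j\succ\rho_j$ such that $G_j=\Phi^{P\oplus C_j}$ is a predictor. There is a computable $g(n,k)$ exceeding all numerical values $G_j(\sigma)$ with $j\le n$ and $\sigma\in k^n$. Define
\[x(n)=g\bigl(n,1+\max\{0,x(0),\dots,x(n-1)\}\bigr).\]
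Then $x$ is computable, and $G_j$ is wrong about $x$ on all its numerical levels $n\ge j$. So for each $l$, the strings forcing a wrong prediction above level $l$ are dense above $\rho$. Hence $\Phi^{P\oplus C}$ does not predict $x$.

In particular $P\oplus C$ is not high. So if $\Psi^{P\oplus C}$ is Schnorr random, then it lies in a $\Pi^0_1$ class of ML-randoms. Being total and in this class is a $\Pi^0_2(P)$ property of $C$, and therefore $P$ computes an ML-random.
\end{proof}

\subsection{Evasion Degrees}

Let $\lambda$ be the fair-coin measure. We use the standard description of Schnorr null sets by clopen covers. Thus $A$ is weakly Schnorr engulfing exactly when it computes a sequence of clopen sets $C_n$, with $\lambda(C_n)\le2^{-n}$, such that every computable real is in infinitely many $C_n$.

\begin{theorem}\label{four}
Among the sets which are low for weak 1-genericity and not computably traceable, all four combinations of truth values for ``of evasion degree'' and ``weakly Schnorr engulfing'' occur.
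\end{theorem}

The combination ``weakly Schnorr engulfing but not of evasion degree'' is \cite[Theorem 2.21]{ovt}. The two evasion degrees answer Question 4.2 of that paper. The remaining set answers Question 4.3, both as printed and with ``weakly Schnorr engulfing'' in place of ``weakly meager engulfing''.

To evade every computable predictor, we need trees which split at almost every level. To remain hyperimmune-free, we need to prune long stretches of these trees. We reconcile the two by putting a measure on the tree and pruning only a small part at a time. The averaging resembles the treatment of Rajchman measures in \cite{kl}. Clumps are used as in \cite{ovt}.

\begin{definition}
A probability measure $\mu$ on $2^\omega$ is \emph{exact} if $\sigma\mapsto\mu(\sigma)$ is a computable function into $\mathbb Q$. Let $T_\mu=\{\sigma:\mu(\sigma)>0\}$, and put
\[\beta_n(\mu)=\sum_{|\sigma|=n}|\mu(\sigma0)-\mu(\sigma1)|,\qquad
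\gamma_n(\mu)=\max_{\substack{S\subseteq2^n\\|S|\le n+1}}\ \sum_{\sigma\in S}\mu(\sigma).\]
We call $\mu$ \emph{balanced} if $\beta_n(\mu)\to0$ with a computable modulus, and \emph{spread} if $\liminf_n\gamma_n(\mu)=0$. We call it \emph{clumpy} if every node of $T_\mu$ has an extension $\tau$ such that the \emph{clump} $\{\tau\rho:|\rho|=|\tau|\}$ is contained in $T_\mu$.
\end{definition}

We use four forcings: the exact balanced measures, the exact spread measures, and the clumpy members of each of these classes. All contain $\lambda$. In each of them, $\nu$ extends $\mu$ if $T_\nu\subseteq T_\mu$.

A \emph{reweighting} of $\mu$ is a probability measure $g\mu$, where $g$ depends on finitely many bits. If $g\le c$ and $g$ depends on the first $N$ bits, then
\begin{equation}\label{reweight}
\beta_n(g\mu)\le c\beta_n(\mu)\quad\text{and}\quad\gamma_n(g\mu)\le c\gamma_n(\mu)\qquad(n\ge N).
\end{equation}
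In particular, all four forcings are closed under conditioning on a node. Also, $\beta_n$ and $\gamma_n$ are 1-Lipschitz for the norm $\|\mu-\nu\|=\sup_n\sum_{|\sigma|=n}|\mu(\sigma)-\nu(\sigma)|$.

To \emph{push} a node $\sigma$ to an extension $\tau\in T_\mu$ is to replace $\mu$ on $[\sigma]$ by $\mu(\sigma)\mu(\,\cdot\mid\tau)$. A \emph{fusion} from an exact $\mu$ is a computable process whose $j$th step pushes some nodes of length $N_j$, where $N_j$ exceeds all lengths used earlier. Every intermediate measure is an explicitly given reweighting of $\mu$. Just before step $j$, the current tree agrees with $T_\mu$ above each of its nodes of length $N_j$. Step $j$ and the later steps do not change the measure of strings of length at most $N_j$. So the limit $\nu$ is exact, and $T_\nu$ is contained in every intermediate tree.

In the clumpy forcings we always take $N_j$ so large that each current node of length $N_{j-1}$ has a clump above it which ends below level $N_j$. These clumps survive, and $\nu$ is clumpy. In the spread forcings we always search for an $N_j$ at which the current measure has $\gamma_{N_j}\le2^{-j}$. Then $\nu$ is spread, \emph{however we push the nodes}.

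\begin{lemma}\label{fusion}
Let $\mu$ be a condition in one of the four forcings, and let $W_k\subseteq T_\mu$ be uniformly c.e.\ and dense in $T_\mu$. Then $\mu$ has an extension $\nu$ such that every path of $T_\nu$ has an initial segment in every $W_k$.
\end{lemma}

\begin{proof}
In the spread forcings, push all nodes of length $N_k$ into $W_k$ at step $k$.

In the balanced forcings we work in rounds. A balanced measure has no atoms, since an atom of mass $a$ gives $\liminf\beta_n\ge a$. So at the start of round $k$ we can find an $L$ such that all strings of length $L$ have current measure at most $2^{-k}$. Devote one step to each such string $\rho$. At that step, use \eqref{reweight} to choose $N_j\ge L$ so that the current measure has $\beta_n\le2^{-k}$ for all $n\ge N_j$. Then push into $W_k$ just those nodes of length $N_j$ which extend $\rho$.

This step changes the measure by at most $2\cdot2^{-k}$ in norm. Hence the limit satisfies $\beta_n(\nu)\le3\cdot2^{-k}$ for $N_j\le n<N_{j+1}$, and so is balanced. After round $k$ every remaining path meets $W_k$.
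\end{proof}

\begin{lemma}\label{closed}
Let $\mu$ be exact and balanced, and let $K$ be a $\Pi^0_1$ class such that $\mu(K)$ is positive and computable. Then there is an exact balanced $\nu$ with $[T_\nu]\subseteq K\cap[T_\mu]$. The same holds with ``spread'' in place of ``balanced''.
\end{lemma}

\begin{proof}
The computable measure $\eta=\mu(\,\cdot\mid K)$ is an effective limit in norm of reweightings of $\mu$, obtained by conditioning on clopen approximations to $K$. By \eqref{reweight} and the Lipschitz property, it is balanced or spread, as $\mu$ is.

It remains to round $\eta$. We define $\nu$ recursively, keeping $T_\nu\subseteq T_\eta$. If $\nu(\sigma)>0$, choose a rational probability vector $(p_0,p_1)$ within $2^{-|\sigma|}$ in $\ell^1$ of $(\eta(\sigma0),\eta(\sigma1))/\eta(\sigma)$, with $p_i>0$ only if $\eta(\sigma i)>0$. This is effective: take a close approximation and round a very small coordinate down to zero. Put $\nu(\sigma i)=p_i\nu(\sigma)$.

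Let $\nu_N$ agree with $\nu$ up to level $N$ and use the conditional probabilities of $\eta$ afterwards. It is a reweighting of $\eta$, with a bound on its density computable from $N$, and $\|\nu-\nu_N\|\le2^{1-N}$. So $\nu$ is again balanced or spread, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Take a sufficiently generic filter for one of the four forcings, and let $A$ be the real lying on all its trees.

\emph{In every case, $A$ is hyperimmune-free and not DNC.} Given $\mu$ and a functional $\Phi$, either conditioning on some node makes $\Phi$ diverge at a fixed input on all paths, or Lemma \ref{fusion} gives an extension on all of whose paths $\Phi$ is total. In the latter case $\Phi$ is computably bounded on these paths, by compactness. Moreover, the tree has a computable path $Y$, and $\Phi^Y(x)=\varphi_x(x)$ for an index $x$ of $\Phi^Y$. Conditioning on the use of this computation ensures that $\Phi^A$ is not DNC. From now on we need only consider functionals which are total on the paths of the given condition.

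\emph{In the balanced forcings, $A$ is of evasion degree.} Given $\mu$ and a computable predictor $(D,\pi)$, choose an arbitrarily large $n\in D$ with $\beta_n(\mu)<1$. Some $\sigma$ of length $n$ has both successors in $T_\mu$, and we condition on one that $\pi$ does not predict. So no computable predictor predicts $A$. By \eqref{i2}, $A$ is not computably traceable.

\emph{In the spread forcings, $A$ is neither computably traceable nor of evasion degree.} If $\gamma_n(\mu)<1$, we can condition on a node of length $n$ outside any given set of $n+1$ strings. So $n\mapsto A\restrict n$ has no computable trace with bound $n+1$.

Now let $\Phi$ be total on $[T_\mu]$. We build a computable predictor during a fusion. At step $j$, suppose that there are $r$ nodes of length $N_j$, and let $d$ exceed all numbers put into $D$ so far. Push each node to one which decides $\Phi\restrict(d+r)$. The resulting $r$ output strings split at no more than $r-1$ levels. Put into $D$ some $n\in[d,d+r)$ at which they do not split, and define $\pi$ on level $n$ to predict all of them. This predictor predicts $\Phi^Y$ for every path $Y$ of the limit.

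\emph{In the clumpy forcings, $A$ is weakly Schnorr engulfing.} Let $C_n$ be the set of reals agreeing with $A$ on $[n,2n)$. By conditioning on a member of a clump, we can put any given computable real into $C_n$ for an arbitrarily large $n$.

\emph{In the other two forcings, $A$ is not weakly Schnorr engulfing.} Let $\Phi$ be total on $[T_\mu]$. Let $C_n^Y$ be the clopen set coded by $\Phi^Y(n)$ if it has $\lambda$-measure at most $2^{-n}$, and $\emptyset$ otherwise. The sets
\[V_n=\bigl\{z:\mu\{Y:z\in C_n^Y\}>(3/4)^n\bigr\}\]
form a computable sequence of clopen sets, and $\lambda(V_n)\le(2/3)^n$ by Fubini's theorem and Markov's inequality. The complement of $\bigcup_{n\ge5}V_n$ is a $\Pi^0_1$ class of positive computable measure, so it has a computable member $z$. Since $\sum_{n\ge5}(3/4)^n<1$, the class
\[K=\{Y\in[T_\mu]:z\notin C_n^Y\text{ for all }n\ge5\}\]
has positive computable $\mu$-measure. Lemma \ref{closed} gives an extension ensuring $A\in K$.
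\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
The implications \eqref{i2} leave evasion undecided only for sets which are low for weak 1-genericity and not computably traceable. For these, prediction fails, and the only undetermined Cicho\'n property is being weakly Schnorr engulfing. Theorem \ref{four} covers all four cases.

The implications \eqref{i1} leave prediction undecided only for DNC sets of hyperimmune degree which are not high. For these, evasion holds, and the only undetermined Cicho\'n property is computing a Schnorr random. The two cases with prediction are realized by $G$ and $G\oplus Z$ from Theorem \ref{main}. For the two cases without it, apply Theorem \ref{cohen} to a hyperimmune-free set of PA degree, and to a hyperimmune-free DNC set computing no Schnorr random. A set of the latter kind comes from the construction of Kumabe and Lewis \cite{kumabe}; see \cite[\S4.2]{bbnn}.
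\end{proof}

\section{Rearrangement}

\subsection{Definitions}

The following are the analogs of the cardinals $\mathfrak{rr}$ and $\mathfrak{rr}_{fi}$ of Blass, Brendle, Brian, Hamkins, Hardy and Larson \cite{rr}.

\begin{definition}[\cite{ovt}]
A set is \emph{imperturbable} if it computes a conditionally convergent series of rationals whose sum is preserved by every computable permutation. It is \emph{weakly imperturbable} if it computes a conditionally convergent series of rationals which no computable permutation sends to a different finite sum or to $\pm\infty$.
\end{definition}

It is shown in \cite[Section 3]{ovt} that high sets are imperturbable, that imperturbable sets are weakly meager engulfing, and that sets of hyperimmune degree are weakly imperturbable. We add the following.

\begin{center}\small
\begin{tabular}{|l|l|c|}
\hline Cardinal Char.&Highness Properties&Theorem\\
\hline $\mathfrak{rr}=\mathrm{non}(\mathcal M)$ \cite{rod}&imperturbable $\Leftrightarrow$ weakly meager engulfing&\ref{imp}\\
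\hline &weakly imperturbable $\not\Rightarrow$ not low for Schnorr tests&\ref{silver}\\
\hline CON($\mathfrak{rr}_{fi}<\mathfrak c$) \cite{rr}&noncomputable $\not\Rightarrow$ weakly imperturbable&\ref{notweak}\\
\hline
\end{tabular}
\end{center}

\subsection{Imperturbability results}

Our first result adapts the proof of $\mathfrak{rr}=\mathrm{non}(\mathcal M)$. Both the following lemma and the series built from it are due to Rodrigues.

\begin{lemma}[{\cite[Lemma 3.1]{rod}}]\label{vectors}
For all positive integers $m,q$ there are $L$ and vectors $v_0,\dots,v_{m-1}\in\{-1/L,1/L\}^L$, each with sum zero, such that under any ordering of the coordinates at most $4q^4$ of the $v_k$ have a partial sum of absolute value greater than $1/q$.
\end{lemma}

\begin{theorem}\label{imp}
A set is imperturbable if and only if it is weakly meager engulfing.
\end{theorem}

\begin{proof}
It remains to treat a DNC set $A$ which is not high. Given $b$ and an index for a c.e.\ set $W$ with $|W|\le b$, the set $A$ can compute a number outside $W$. Indeed, view numbers as $b$-tuples, and use the DNC function to make the $j$th entry differ from the $j$th entry of the $j$th element enumerated into $W$. Apply this to the union of those finite sets with canonical index $\varphi_i(n)$, $i\le n$, which have size at most $4\cdot16^n$. We obtain $f\le_TA$ such that $f(n)\notin S(n)$ for almost all $n$, whenever $S$ is a computable trace with $|S(n)|\le4\cdot16^n$.

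As $A$ is not high, there is a positive computable $g$ with $f(n)<g(n)$ infinitely often. Find by search the vectors of Lemma \ref{vectors} for $m=g(n)$ and $q=2^n$. The $n$th block of our series is $v_{f(n)}$ if $f(n)<g(n)$, and a block of zeros of the same length otherwise. The absolute values of the terms have infinite sum.

Let $p$ be a computable permutation, possibly the identity. The exceptional indices for the orderings that $p$ induces on the blocks form a computable trace with bound $4\cdot16^n$. So for almost all $n$, block $n$ contributes at most $2^{-n}$ in absolute value to every rearranged partial sum. Each fixed block eventually contributes zero. Hence the rearranged series converges to $0$.
\end{proof}

It follows that every set which is not low for weak 1-genericity is weakly imperturbable. In the other direction, weak imperturbability implies none of the other properties in Figure \ref{diagram}.

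\begin{theorem}\label{silver}
There is a computably traceable set which is weakly imperturbable.
\end{theorem}

\begin{proof}
Let $A$ be sufficiently generic for computable Silver forcing. The conditions are the partial computable functions from $\omega$ to $2$ with computable coinfinite domain.

Traceability follows from the usual fusion. Suppose that no extension of a given condition makes $\Phi$ diverge at a fixed input on all its completions. At stage $n$, keep the first $n$ free positions free. For each of the $2^n$ assignments to them in turn, fix finitely many other positions so as to make $\Phi(n)$ converge. The limit is a condition on which $\Phi$ has a computable trace with bound $2^n$.

Now put
\[a_{2n}=\frac{(-1)^{A(0)+\dots+A(n)}}{n+1},\qquad a_{2n+1}=-a_{2n}.\]
This series converges conditionally to $0$. Fix a computable permutation $p$ and write $S_t=\sum_{j<t}a_{p(j)}$. Given a condition, choose a free position $k$ and an arbitrarily large $t$ with $[0,2k)\subseteq\{p(j):j<t\}$. Fix the finitely many other free positions on which $S_t$ depends. The first $2k$ terms cancel, and changing $A(k)$ changes the sign of every later term. So we can arrange either $S_t\ge0$ or $S_t\le0$, as we wish. By genericity both happen infinitely often. Thus the only possible limit of $S_t$ in $[-\infty,\infty]$ is $0$.
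\end{proof}

\begin{theorem}\label{notweak}
Let $A$ be sufficiently generic for either of the spread forcings. Then every $A$-computable conditionally convergent series of rationals has a computable rearrangement with a different finite sum, and another which diverges to $+\infty$. In particular, there is a noncomputable, and even a weakly Schnorr engulfing, set which is not weakly imperturbable.
\end{theorem}

We need to rearrange several series at once. As in the consistency proofs of \cite{rr}, the tool is the L\'evy--Steinitz theory, of which Lemma \ref{routes} is a standard finite form. Give $\mathbb R^r$ the maximum norm. We use the Steinitz lemma as stated in \cite{gs}: finitely many vectors in $\mathbb R^r$ of norm at most $1$ and with sum zero can be ordered so that all partial sums have norm at most $r$.

\begin{definition}
Let $(v_n)$ be a sequence in $\mathbb R^r$. A \emph{route to $u$ with error $\varepsilon$} is a finite list of distinct indices along which the partial sums of the $v_n$ stay within $\varepsilon$ of the segment $[0,u]$ and end within $\varepsilon$ of $u$. It lies \emph{beyond $m$} if all its indices are at least $m$.
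\end{definition}

\begin{lemma}\label{routes}
Suppose that $(v_n)$ has bounded partial sums, that $\|v_n\|\le\delta$ for $n\ge m$, and that $\sum_n|c\cdot v_n|=\infty$ for every nonzero $c\in\mathbb R^r$. Then every $u\in\mathbb R^r$ has a route beyond $m$ with error $3r\delta$.
\end{lemma}

\begin{proof}
The finite sums $\sum_{n\ge m}t_nv_n$ with $t_n\in[0,1]$ form a convex set. It lies in no half-space, since the positive terms of $(c\cdot v_n)$ have infinite sum for each $c\ne0$. So it is all of $\mathbb R^r$. Represent $u$ in this way. By passing to a vertex of the polytope of representations on the same finite set of indices, we may assume that at most $r$ coefficients are fractional.

Let $J=\{n:t_n=1\}$ and $w=\sum_{n\in J}v_n$, so that $\|w-u\|\le r\delta$. If $J$ is empty we are done. Otherwise apply the Steinitz lemma to the vectors $v_n-w/|J|$ for $n\in J$, which have norm at most $2\delta$. In the resulting order, the partial sums of the $v_n$ stay within $2r\delta$ of $[0,w]$.
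\end{proof}

\begin{lemma}\label{replace}
Let $\sum b_n$ be a convergent real series and let $u\ge1$. Form a list which begins with a route to $u$. At stage $n=0,1,\dots$, append $n$ if it is not yet listed, and otherwise append a route to $b_n$. Suppose that the $j$th route, for $j\ge1$, has error $2^{-j-1}$ and uses only new indices. Then the list is a permutation which rearranges $\sum b_n$ to a larger finite sum. If we also append a route to $u$ after each stage, under the same rules, then the rearrangement diverges to $+\infty$.
\end{lemma}

\begin{proof}
Every number is listed exactly once. After stage $n$, the listed terms add up to $\sum_{i\le n}b_i+k_nu+e_n$. Here $k_n$ counts the initial and the additional routes to $u$, and the accumulated errors $e_n$ converge and satisfy $|e_n|\le1/2$. During a route to $b_n$ the sum moves by at most $|b_n|+o(1)$, and during a route to $u$ it falls at most $o(1)$ below its starting value. Both conclusions follow.
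\end{proof}

\begin{proof}[Proof of Theorem \ref{notweak}]
Fix one of the two desired outcomes. Let $\mu$ be a condition, let $T=T_\mu$, and let a functional give a sequence of rationals $a(Y)=(a_n(Y))$ for every $Y\in[T]$. It suffices to find an extension $\nu$ such that, whenever $Y\in[T_\nu]$ and $\sum a_n(Y)$ converges conditionally, some computable permutation achieves this outcome.

We may assume the following.
\begin{enumerate}
\item[$(\dagger)$] For every $\delta>0$, every node of $T$ has an extension $\sigma\in T$ for which there is an $m$ with $|\sum_{n\in I}a_n(Y)|\le\delta$ for all finite intervals $I\subseteq[m,\infty)$ and all paths $Y\succ\sigma$.
\end{enumerate}
Indeed, if $(\dagger)$ fails at some node, then conditioning on that node and applying Lemma \ref{fusion} gives an extension on all of whose paths the series diverges.

Call a tuple $(\sigma_1,\dots,\sigma_r)$ of nodes of $T$ \emph{free} if for all $u\in\mathbb Q^r$, $m\in\omega$ and rational $\varepsilon>0$, there are paths $Y_i\succ\sigma_i$ such that the vectors $(a_n(Y_1),\dots,a_n(Y_r))$ have a route to $u$ beyond $m$ with error $\varepsilon$. Such a route depends only on finite initial segments of the $Y_i$. So the route and these segments can be found by search.

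\emph{Case 1: every tuple is free.} We carry out the construction of Lemma \ref{replace}, with $u=1$, during a fusion. When a route is needed at stage $n$, choose the next level of the fusion so high that its nodes decide $a_n$. Apply freeness to the tuple of all current nodes on this level. The target is $(1,\dots,1)$ or the vector of their values of $a_n$, as appropriate. Append the route found, and push the nodes to the initial segments which witness it.

This produces a computable permutation and a condition $\nu$. For each $Y\in[T_\nu]$, all the appended lists are routes of the required kind for $a(Y)$. So Lemma \ref{replace} applies whenever $\sum a_n(Y)$ converges.

\emph{Case 2: some tuple is not free.} Take such a tuple $(\sigma_1,\dots,\sigma_r)$ with $r$ least, and let $u,m,\varepsilon$ witness this. They remain witnesses if we extend the nodes and increase $m$. So we may assume that the bound in $(\dagger)$ holds for this $m$ above every $\sigma_i$, with $\delta=\varepsilon/(3r)$. By Lemma \ref{routes}, for all paths $Y_i\succ\sigma_i$ the sequences $a(Y_1),\dots,a(Y_r)$ are linearly dependent modulo $\ell^1$. Let $\nu=\mu(\,\cdot\mid\sigma_1)$. If $r=1$, the series converges absolutely on all paths of $T_\nu$ and we are done.

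Suppose that $r>1$. All $(r-1)$-tuples are free. So by finite extensions we can build computable paths $Y_i\succ\sigma_i$, for $2\le i\le r$, such that the computable sequence
\[v_n=(a_n(Y_2),\dots,a_n(Y_r))\]
has routes to every rational vector, beyond every bound and with every positive error. Hence $(c\cdot v_n)\notin\ell^1$ for every $c\ne0$. It follows that for each $Y\in[T_\nu]$ we can write
\[a_n(Y)=c\cdot v_n+z_n,\qquad c\in\mathbb R^{r-1},\quad(z_n)\in\ell^1.\]

If $\sum a_n(Y)$ converges conditionally, then $c\ne0$ and the series with terms $b_n=c\cdot v_n$ converges. Fix a rational vector $w$ with $c\cdot w\ge1$ and an integer $M\ge\|c\|_1$. A route for $(v_n)$ to a vector $y$ with error $\eta/M$ is a route for $(b_n)$ to $c\cdot y$ with error $\eta$. By searching for routes to $w$ and to the $v_n$, we can therefore carry out the construction of Lemma \ref{replace} for $(b_n)$ computably. The resulting permutation does not change $\sum z_n$, so it has the desired effect on $\sum a_n(Y)$.

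The last sentence of the theorem follows by using the clumpy spread forcing, whose generic is weakly Schnorr engulfing by the proof of Theorem \ref{four}.
\end{proof}

\section{Questions}

The set in Theorem \ref{silver} has both the finite and the infinite version of weak imperturbability, and the sets in Theorem \ref{notweak} have neither. So the following remains open.

\begin{question}[{\cite[Question 4.6]{ovt}}]
Do the analogs of $\mathfrak{rr}_f$, $\mathfrak{rr}_i$ and $\mathfrak{rr}_{fi}$ coincide?
\end{question}

Only one implication between the properties in Figure \ref{diagram} is now undecided.

\begin{question}
Is every set of evasion degree weakly imperturbable?
\end{question}

By Theorem \ref{complete}, no Boolean combination of the Cicho\'n properties characterizes prediction or evasion.

\begin{question}
Do the prediction degrees or the evasion degrees have a characterization by other familiar notions from computability theory?
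\end{question}

\end{document}
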